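# Exact self-calibrating reconstruction of multimode squeezing with lossy SU(1,1) interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multimode squeezing can be measured by parametric amplification followed by direct detection. Existing reconstructions need a model of the amplifier or of its overlap with the source, and their practical versions also need high gain. Here we show that both requirements can be removed if the pixels form an informationally complete set for the amplified modes. The first three intensity cumulants of amplified vacuum then determine all amplifier gains and the response of every pixel. Mean intensities at three pump phases subsequently give the full covariance matrix of an arbitrary input, up to one binary ambiguity that is absent for generic gains and inputs. The reconstruction is exact at finite gain, with complex mode mismatch and with unknown losses before and after the amplifier. We also derive a closed formula for the high-gain limit and squeezing bounds that hold for any set of pixels. Finally, we prove that one part of the covariance matrix cannot be measured in a loss-tolerant way by scanning the pump phase.

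## I. INTRODUCTION

### A. Motivation: Squeezing measurements without a model of the setup

A phase-sensitive amplifier converts a quadrature variance into a large intensity, which survives inefficient detection [1]. A multimode amplifier does this for many modes at once. Together with the source, it forms an unbalanced SU(1,1) interferometer. This method has been demonstrated for spatial modes [2,3], spectral modes [4] and, recently, a 60-node cluster state [5].

Its detailed theory was given by Scharwald and Sharapova [6]. Their exact reconstruction requires absolute Schmidt eigenvalues and two complex overlap matrices. The matrix $\mathfrak g$ connects the source to the amplifier, and $\mathfrak h$ connects the amplifier to the whole interferometer. In practice, $\mathfrak g$ is calculated from a model of the source being tested. Their simplified reconstruction assumes high gain, real $\mathfrak g$ and diagonal $\mathfrak h$. They note that the formalism does not apply directly with internal losses, and they leave open the measurement of the Schmidt-mode phases.

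Later work keeps similar requirements. Reference [3] matches the amplifier modes to those of the source, while Ref. [5] requires real overlaps. Parametric frequency-resolved optical gating retrieves complex modes iteratively, assuming high gain and a known gate pulse [7]. The rigorous certification of Ref. [8] treats single-mode quadrature data at high gain. Outside this setting, covariance matrices can be obtained with shaped local oscillators [9] or by photon counting after known Gaussian gates [10]. Total photon counting gives the covariance spectrum of the light that reaches the counter, that is, after all losses [11].

In this work, the source, the amplifier, the optics and the pixel efficiencies are all unknown. Section II recovers the amplifier and the detector from amplified vacuum. Section III reconstructs the input, so that $\mathfrak g$ and the internal loss become outputs of the measurement. Section IV treats high gain and incomplete detection.

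Several ingredients have precedents. Second- and third-order intensity correlations of Gaussian states are studied in Ref. [12], self-calibration of Schmidt weights in Ref. [13], and loss-independent tomography of passive networks in Ref. [14]. Recovering a hidden basis from second and third moments is a standard statistical idea [15], and our construction adapts the Peirce decomposition of Jordan algebras [16]. To our knowledge, the exact calibration and reconstruction derived from them here are new.

### B. Theoretical framework and detection model

We assume a lossless amplifier with a stable, undepleted pump. We also assume that the light reaching the pixels lies in a finite number $d$ of its Schmidt modes, with gains $r_1\ge\dots\ge r_d>0$. The Bloch–Messiah reduction [6,17] gives

$$
\hat B_n=\cosh r_n\,\hat A_n+e^{i\phi}\sinh r_n\,\hat A_n^\dagger . \tag{1.1}
$$

Here $\phi$ is the pump phase. The operators $\hat A_n$ and $\hat B_n$ belong to the input and output Schmidt modes $\psi_n$ and $u_n$ at $\phi=0$.

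The input has zero mean field but may be mixed and non-Gaussian. Internal losses of any kind are included in it. Its second moments are $N_{mn}=\langle\hat A_n^\dagger\hat A_m\rangle$ and $M_{mn}=\langle\hat A_m\hat A_n\rangle$. For $\hat x=\hat A+\hat A^\dagger$ and $\hat p=-i(\hat A-\hat A^\dagger)$, the covariance matrix is

$$
V=\mathbb 1+2\begin{pmatrix}\operatorname{Re}(N+M)&\operatorname{Im}(M-N)\\ \operatorname{Im}(M+N)&\operatorname{Re}(N-M)\end{pmatrix}. \tag{1.2}
$$

Its eigenvalues $v_1\le\dots\le v_{2d}$ give the squeezing and anti-squeezing levels $10\log_{10}v_k$ dB.

Arbitrary passive, lossy optics connect the amplifier to $J$ pixels that are read out simultaneously. Vacuum entering through losses does not contribute to normally ordered moments. In such moments, pixel $j$ is therefore represented by $\hat I_j=\sum_{mn}(D_j)_{mn}\hat B_m^\dagger\hat B_n$, with an unknown matrix $D_j\ge0$ of any rank. We rescale this as

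$$
\hat I_j=\sum_{mn}(E_j)_{mn}\hat z_m^\dagger\hat z_n,\qquad \hat z_n=K_n\hat A_n+e^{i\phi}\hat A_n^\dagger, \tag{1.3}
$$

where $K_n=\coth r_n>1$ and $(E_j)_{mn}=\sinh r_m\sinh r_n\,(D_j)_{mn}$. We write $K=\operatorname{diag}(K_n)$ and use an asterisk for entrywise complex conjugation.

We call the detection *complete* if the $E_j$ span the real space of Hermitian $d\times d$ matrices. For $J\ge d^2$, almost every transfer matrix from modes to pixels gives complete detection, however lossy it is (Appendix B). A diffuser is a natural candidate. A single far-field plane is not complete if the modes are real up to a common phase front. Completeness is assumed in Secs. II and III.

## II. SINGLE CRYSTAL: SELF-CALIBRATION

### A. The algebra of intensity cumulants

We first block the source. Let $\kappa_j$, $\kappa_{ij}$ and $\kappa_{ijk}$ be the normally ordered intensity cumulants, which are the factorial cumulants of the photocounts. Appendix B shows how to obtain them from an uncalibrated analog camera. Wick's theorem gives (Appendix A)

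$$
\kappa_j=\operatorname{Tr}E_j,\qquad \kappa_{ij}=(E_i,E_j),\qquad \kappa_{ijk}=2\,(E_i,E_j,E_k), \tag{2.1}
$$

with the symmetric forms

$$
(E,F)=\operatorname{Tr}(EF)+\operatorname{Tr}(EKF^*K), \tag{2.2}
$$

$$
\begin{aligned}(E,F,H)=\operatorname{Re}\sum_{lmn}\big[&E_{lm}F_{mn}H_{nl}+K_lK_mE^*_{lm}F_{mn}H_{nl}\\&+K_mK_nE_{lm}F^*_{mn}H_{nl}+K_nK_lE_{lm}F_{mn}H^*_{nl}\big].\end{aligned} \tag{2.3}
$$

With unit vectors $e_n$ and $m\ne n$, define

$$
P_n=e_ne_n^{\mathsf T},\qquad X_{mn}=e_me_n^{\mathsf T}+e_ne_m^{\mathsf T},\qquad Y_{mn}=i(e_me_n^{\mathsf T}-e_ne_m^{\mathsf T}).
$$

Taken for $m<n$, these matrices form a basis of the Hermitian matrices. The basis is orthogonal with respect to Eq. (2.2), and

$$
(P_n,P_n)=1+K_n^2,\quad (X_{mn},X_{mn})=2(K_mK_n+1),\quad (Y_{mn},Y_{mn})=-2(K_mK_n-1). \tag{2.4}
$$

The form is thus nondegenerate at every finite gain, although it is indefinite for $d\ge2$. It defines a commutative product $\star$ through

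$$
(E\star F,H)=(E,F,H)\quad\text{for all }H. \tag{2.5}
$$

For distinct $l,m,n$, Appendix A gives

$$
P_m\star P_m=\theta_mP_m,\qquad P_m\star X_{mn}=\lambda^+_{mn}X_{mn},\qquad P_m\star Y_{mn}=\lambda^-_{mn}Y_{mn}, \tag{2.6a}
$$

$$
X_{lm}\star X_{mn}=\frac{1+K_lK_m+K_n(K_l+K_m)}{2(K_lK_n+1)}\,X_{ln}, \tag{2.6b}
$$

$$
X_{lm}\star Y_{mn}=\frac{(K_l+K_m)\left[\coth r_n-\coth(r_l+r_m)\right]}{2(K_lK_n-1)}\,Y_{ln}, \tag{2.6c}
$$

where

$$
\theta_m=\frac{1+3K_m^2}{1+K_m^2},\qquad \lambda^\pm_{mn}=1\pm\frac{K_m^2-1}{2(K_mK_n\pm1)}. \tag{2.7}
$$

The product of $P_m$ with a basis element that does not carry the index $m$ vanishes. Each map $P_m\star$ is therefore diagonal in this basis. We will use the inequalities

$$
\theta_m>2,\qquad \lambda^-_{mn}<1<\lambda^+_{mn},\qquad \lambda^-_{mn}\ge\tfrac12\ \ \text{for }m<n. \tag{2.8}
$$

The last one holds because $K_m\le K_n$ for $m<n$.

### B. Recovery of the gains and pixel matrices

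Assign the matrix $E(w)=\sum_jw_jE_j$ to each real vector $w$ of pixel weights. By completeness and nondegeneracy, $E(w)=0$ exactly when $w$ lies in the kernel of the measured matrix $(\kappa_{ij})$. The weight vectors modulo this kernel are therefore a copy of the Hermitian matrices, and $d^2=\operatorname{rank}(\kappa_{ij})$.

On this copy, the trace, both forms and the product $\star$ are known from the data. It remains to find the weights that represent $P_n$, $X_{mn}$ and $Y_{mn}$.

*Step 1: gains.* Solve $(U,F)=\operatorname{Tr}F$ for all $F$. By Eqs. (2.4) and (2.6a),

$$
U=\sum_n\frac{P_n}{1+K_n^2},\qquad U\star P_n=\rho_nP_n,\qquad \rho_n=\frac{1+3K_n^2}{(1+K_n^2)^2}. \tag{2.9}
$$

The derivative of $\rho_n$ with respect to $K_n^2$ is $(1-3K_n^2)/(1+K_n^2)^3<0$. Hence $\rho_n$ determines the gain:

$$
\coth^2r_n=\frac{3-2\rho_n+\sqrt{9-8\rho_n}}{2\rho_n}. \tag{2.10}
$$

Decompose $U$ into eigenvectors of the known map $U\star$ with distinct eigenvalues. The eigenvalues that occur give the distinct gains, which we label by $\alpha$. The components are $\Pi_\alpha/(1+K_\alpha^2)$, where $\Pi_\alpha$ projects onto the modes of gain $r_\alpha$. For nondegenerate gains, this already gives every $P_n$.

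*Step 2: degenerate gains.* Compute the subspace

$$
\mathcal S_\alpha=\{F:\ \Pi_\alpha\star F=\theta_\alpha F,\ \ \Pi_\beta\star F=0\text{ for all }\beta\neq\alpha\}.
$$

It is spanned by basis elements, since the maps involved are diagonal. It contains no $Y_{mn}$, on which $\Pi_\alpha\star$ has eigenvalue at most 1. It contains no $P_n$ or $X_{mn}$ with an index outside the group $\alpha$, since some $\Pi_\beta\star$ does not annihilate such an element. It contains all the remaining ones, because $2\lambda^+_{mn}=\theta_\alpha$ within the group.

Thus $\mathcal S_\alpha$ consists of the real symmetric matrices supported on $\Pi_\alpha$. On it, Eqs. (2.2) and (2.3) give $E\star F=\theta_\alpha(EF+FE)/2$. The components of $\Pi_\alpha$ in the eigenspaces of $E\star$ are then the spectral projectors of $E$.

Choose $E\in\mathcal S_\alpha$ with the largest possible number of such components, as almost every $E$ has. The components are then rank-one projectors onto a real orthonormal basis, and we take them as the $P_n$. This is a real orthogonal change of basis commuting with $K$, which leaves Eqs. (1.1), (2.2) and (2.3) unchanged.

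*Step 3: real off-diagonal elements.* By Eq. (2.8), the eigenvectors of $P_m\star$ with eigenvalue above 1 span the same space as $P_m$ and all $X_{mn}$. The intersection of these spaces for $P_1$ and $P_n$ is the line through $X_{1n}$. Equation (2.4) fixes $X_{1n}$ up to a sign, and choosing this sign amounts to $e_n\to\pm e_n$. Equation (2.6b) then gives all other $X_{ln}$ from $X_{l1}\star X_{1n}$.

*Step 4: imaginary elements.* For $d\ge2$, the orthogonal complement of the elements found so far is spanned by the $Y_{mn}$ with $m<n$. Since $\lambda^-_{mn}\ge1/2$, its only elements annihilated by $P_1\star,\dots,P_{d-2}\star$ are the multiples of $Y_{d-1,d}$. Equation (2.4) fixes this element up to a sign.

The coefficient in Eq. (2.6c) is positive whenever $r_n\le r_l$. We therefore obtain $Y_{ld}$ from $X_{l,d-1}\star Y_{d-1,d}$ for $l<d-1$. We then obtain $Y_{ln}$ from $X_{ld}\star Y_{dn}$ for $l<n<d$, using $Y_{dn}=-Y_{nd}$. The opposite initial sign reverses every $Y_{mn}$, which is complex conjugation.

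Finally, the coefficient of any basis element $Z$ in $E_j$ is the known number $(E_j,Z)/(Z,Z)$. This proves the following statement.

**Result 1.** *For complete detection, the first three intensity cumulants of amplified vacuum determine $d$, all gains $r_n$ and all pixel matrices $E_j$. The only freedoms are the choice of Schmidt basis (a real orthogonal matrix commuting with $K$) and the simultaneous conjugation $E_j\to E_j^*$.*

Both freedoms leave the cumulants unchanged, so they cannot be removed with these data. The same conjugation occurs for passive networks [14].

If some of the pixels sample far-field points $q_j$, their matrices satisfy $(D_j)_{mn}\propto u_m^*(q_j)u_n(q_j)$. Result 1 then gives the complex ratios $u_m(q_j)/u_n(q_j)$, and hence the phase profiles of all output Schmidt modes relative to a common phase front. This answers part of the question left open in Ref. [6]. The input modes $\psi_n$ serve only as a reference basis here, since a passive transformation in front of the amplifier can be absorbed into the unknown state.

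## III. LOSSY SU(1,1) INTERFEROMETERS

### A. Exact reconstruction of an arbitrary input

We now unblock the source. Inserting Eq. (1.3) into $G_{mn}=\langle\hat z_n^\dagger\hat z_m\rangle$ and using $\langle\hat A_n\hat A_m^\dagger\rangle=\delta_{mn}+N^*_{mn}$ gives

$$
\langle\hat I_j\rangle_\phi=\operatorname{Tr}[E_jG(\phi)],\qquad G(\phi)=\mathbb 1+KNK+N^*+e^{-i\phi}KM+e^{i\phi}M^*K. \tag{3.1}
$$

The $E_j$ are known and span the Hermitian matrices, so one averaged image determines $G(\phi)$ by linear inversion. For the phases $\phi_k=2\pi k/3$, define

$$
G_0=\frac13\sum_{k=0}^2G(\phi_k)-\mathbb 1,\qquad G_1=\frac13\sum_{k=0}^2e^{i\phi_k}G(\phi_k). \tag{3.2}
$$

Then $G_0=KNK+N^*$ and $G_1=KM$, which gives

$$
\boxed{\,M=K^{-1}G_1,\qquad N_{mn}=\frac{\operatorname{Re}(G_0)_{mn}}{K_mK_n+1}+i\,\frac{\operatorname{Im}(G_0)_{mn}}{K_mK_n-1}\,} \tag{3.3}
$$

It remains to examine the conjugation left open by Result 1. The calibration $E_j^*$ returns $G(\phi)^*$ in place of $G(\phi)$. Equation (3.2) then returns $G_0^*$ and $MK$, so Eq. (3.3) returns the pair $(N^*,K^{-1}MK)$.

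A physical matrix $M$ is symmetric. The matrix $K^{-1}MK$ is symmetric exactly when $MK^2=K^2M$, that is, when $[K,M]=0$. In every other case, the data reject the wrong calibration.

**Result 2.** *For complete detection, the vacuum cumulants and the mean intensities at three pump phases determine the full covariance matrix $V$ whenever $[K,M]\neq0$. If $[K,M]=0$, they determine $M$ and the unordered pair $\{N,N^*\}$. This holds for all finite positive gains, with no knowledge of the modes, overlaps, losses or efficiencies.*

The remaining bit belongs to the detector. Any one input with $[K,M]\ne0$ fixes it for all later measurements.

For reconstruction from mean intensities, neither the number of phases nor the completeness condition can be relaxed. Two phases supply at most $2d^2$ independent linear equations, while $V$ has $2d^2+d$ parameters. If the detection is incomplete, some Hermitian $\delta G\ne0$ satisfies $\operatorname{Tr}(E_j\delta G)=0$ for all $j$. The corresponding change of $N$ in Eq. (3.3) is then invisible at every phase. Physical covariance matrices form a set with nonempty interior, so in both cases distinct states give the same data.

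### B. Modes of the first crystal and internal loss

Let the source be a PDC crystal whose Schmidt modes span the same $d$-dimensional space, with eigenvalues $\Lambda=\operatorname{diag}(\Lambda_l^{(1)})\neq0$. Let it be followed by an unknown, mode-independent transmission $\tau>0$. With the overlap matrix $\mathfrak g_{ln}=\int dq\,[u_l^{(1)}(q)]^*\psi_n(q)$ of Ref. [6], taken at $\phi=0$, the moments are

$$
N=\tau\,\mathfrak g^\dagger\Lambda\,\mathfrak g,\qquad M=\tau\,\mathfrak g^\dagger\sqrt{\Lambda(\mathbb 1+\Lambda)}\,\mathfrak g^*. \tag{3.4}
$$

Let $\nu_l$ be the eigenvalues of $N$ and $\sigma_l$ the singular values of $M$, both in decreasing order. Equation (3.4) gives $\sigma_l^2=\nu_l(\tau+\nu_l)$. Therefore

$$
\tau=\frac{\sigma_1^2}{\nu_1}-\nu_1,\qquad \Lambda_l^{(1)}=\frac{\nu_l}{\tau}. \tag{3.5}
$$

The expression for $M$ is a Takagi factorization. For each nonzero, nondegenerate $\sigma_l$, it fixes row $l$ of $\mathfrak g$ up to a sign.

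None of these quantities is affected by $N\to N^*$. The internal loss, the squeezing before and after that loss, and the complex overlaps are thus all measured, even when $[K,M]=0$.

## IV. SQUEEZING MEASUREMENT AT HIGH GAIN OR WITH INCOMPLETE DETECTION

### A. Closed formula in the high-gain limit

Let $K\to\mathbb 1$ at fixed $E_j$. Then $\hat z_n$ tends to $e^{i\phi/2}$ times the quadrature $\hat A_ne^{-i\phi/2}+\hat A_n^\dagger e^{i\phi/2}$. These quadratures commute and have the covariance matrix

$$
V_\phi=\mathbb 1+2\operatorname{Re}N+2\operatorname{Re}(e^{-i\phi}M). \tag{4.1}
$$

Only $R_j=\operatorname{Re}E_j$ now contributes to the intensities. For a Gaussian input, their covariance is $C_{ij}(\phi)=2\operatorname{Tr}(R_iV_\phi R_jV_\phi)$. For vacuum, it is $C^{(0)}_{ij}=2\operatorname{Tr}(R_iR_j)$, and the mean intensities form the vector $\boldsymbol\kappa=(\operatorname{Tr}R_j)$.

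Assume only that the $R_j$ span the real symmetric matrices, so that the map $\mathcal Rw=\sum_jw_jR_j$ is onto. With $\mathcal T(F)=V_\phi FV_\phi$ and the trace inner product,

$$
C(\phi)-\zeta C^{(0)}=2\mathcal R^{\mathsf T}(\mathcal T-\zeta)\mathcal R,\qquad \boldsymbol\kappa=\mathcal R^{\mathsf T}\mathbb 1 .
$$

For real $\zeta$ outside the spectrum of $\mathcal T$, the Moore–Penrose inverse of the first expression is $\frac12\mathcal R^+(\mathcal T-\zeta)^{-1}(\mathcal R^+)^{\mathsf T}$. Moreover, $\mathcal R\mathcal R^+$ is the identity and $(\mathcal T-\zeta)^{-1}\mathbb 1=(V_\phi^2-\zeta)^{-1}$. Combining these relations gives the following statement.

**Result 3.** *Under these assumptions, the eigenvalues $v_n(\phi)$ of $V_\phi$ satisfy*

$$
2\,\boldsymbol\kappa^{\mathsf T}\big[C(\phi)-\zeta C^{(0)}\big]^+\boldsymbol\kappa=\sum_{n=1}^d\frac1{v_n(\phi)^2-\zeta}. \tag{4.2}
$$

The poles of the measured function on the left are the squared variances, and the residues give their multiplicities. For real $\mathfrak g$, Eq. (3.4) shows that $\phi=\pi$ and $\phi=0$ give the squeezed and anti-squeezed variances of all source modes. Equation (4.2) needs only the kinds of data recorded in Ref. [2]. It uses neither $\mathfrak g$, $\mathfrak h$ nor third-order cumulants.

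### B. The limit of loss tolerance

Equation (4.1) does not contain $\operatorname{Im}N$. Similar hidden correlations are known in homodyne detection [18,19], as are sample bounds for restricted homodyne angles [20]. Equation (3.3) does recover $\operatorname{Im}N$, but it multiplies errors in $G_0$ by $1/(K_mK_n-1)$, which equals $\sinh^2r$ for equal gains. Errors in $M$ and $\operatorname{Re}N$ are not enlarged. Appendix C proves that a penalty growing with the gain is unavoidable.

**Result 4.** *Let all gains be at least $r$, and let all modes have transmission $\eta\in(0,1)$ after the amplifier. Consider two Gaussian inputs with the same $M$ and $\operatorname{Re}N$, and with $V,V'\ge v\mathbb 1$, where $\eta(1-\eta)ve^{2r}\ge4$. Any protocol that identifies each input with probability at least $2/3$ needs*

$$
n_{\rm c}\ \ge\ \frac{(1-\eta)\,v\,e^{2r}}{72\,\eta\,\|N-N'\|_F^2} \tag{4.3}
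$$

*copies, where $\|\cdot\|_F$ is the Frobenius norm. This allows adaptive pump phases and arbitrary joint quantum measurements after the loss.*

The hidden part can decide whether there is any squeezing. Take two modes $f_\pm=(1,\pm i)^{\mathsf T}/\sqrt2$, let $\sigma=\sinh s\cosh s$ with $s>0$, and set

$$
M=\sigma f_+f_+^{\mathsf T},\qquad N=n_+f_+f_+^\dagger+n_-f_-f_-^\dagger .
$$

For $(n_+,n_-)=(\sinh^2s,\sigma)$, mode $f_+$ is a pure squeezed vacuum with $v=e^{-2s}$, and mode $f_-$ is thermal. Exchanging $n_+$ and $n_-$ gives $V'\ge\mathbb 1$, which is a mixture of coherent states. The two states have the same $V_\phi$ for every $\phi$. Since $\|N-N'\|_F^2=(1-v)^2/2$, Result 4 requires at least $(1-\eta)ve^{2r}/(36\eta)$ copies to distinguish them.

The dependence on $r$ and $\eta$ is optimal. With equal gains, the amplifier is a two-mode squeezer for $f_\pm$ and conserves their photon-number difference. After the loss, this difference has mean $\mp\eta(1-v)/2$ and, at fixed $v$, variance $O(\eta^2+\eta(1-\eta)e^{2r})$. By Chebyshev's inequality, $O(1+(1-\eta)e^{2r}/\eta)$ copies suffice.

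### C. Bounds for an arbitrary set of pixels

We now drop completeness and allow any finite number of modes with any gains, including zero. Let pixel $j$ register $\hat n_j$ photocounts from at most $\mu_j$ field modes, and define

$$
\Gamma_{ij}=\operatorname{Cov}(\hat n_i,\hat n_j)+\tfrac14\mu_j\delta_{ij}. \tag{4.4}
$$

This covariance includes shot noise. A superscript $(0)$ again denotes vacuum input.

Model every loss by a beam splitter, and add vacuum modes so that pixel $j$ has exactly $\mu_j$ modes. Let $\xi$ collect the quadratures of the input and of all vacuum ports. Its covariance matrix is $W=V\oplus\mathbb 1$. The Weyl symbol of $\sum_jw_j(\hat n_j+\mu_j/2)$ is a quadratic form $\xi^{\mathsf T}Q\xi$. The matrix $Q$ is unknown but independent of the input, and $Q\ge0$ if all $w_j\ge0$.

For a single mode, the symbols of $\hat n$ and $\hat n^2$ are $|\alpha|^2-\frac12$ and $(|\alpha|^2-\frac12)^2-\frac14$. Hence $w^{\mathsf T}\Gamma w$ is the variance of $\xi^{\mathsf T}Q\xi$ under the Wigner function. For Gaussian inputs it equals $2\operatorname{Tr}(QWQW)$, and for vacuum it equals $2\|Q\|_F^2$.

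Two inequalities follow. First, $W\ge\min(v_1,1)\mathbb 1$ implies $\operatorname{Tr}(QWQW)\ge\min(v_1,1)^2\|Q\|_F^2$. Second, for $w\ge0$ and any input,

$$
\sum_jw_j\big(\langle\hat n_j\rangle^{(0)}-\langle\hat n_j\rangle\big)=\operatorname{Tr}[Q(\mathbb 1-W)]\le\|Q\|_F\,\|(\mathbb 1-V)_+\|_F,
$$

where the subscript $+$ denotes the positive part. The unknown $\|Q\|_F$ is fixed by the vacuum data.

**Result 5.** *For a Gaussian input and any real weights $w\neq0$,*

$$
\min(v_1,1)^2\le\frac{w^{\mathsf T}\Gamma w}{w^{\mathsf T}\Gamma^{(0)}w}. \tag{4.5}
$$

*For any input and any nonnegative weights $w\neq0$,*

$$
\sum_k(1-v_k)_+^2\ \ge\ \frac{2\Big[\sum_jw_j\big(\langle\hat n_j\rangle^{(0)}-\langle\hat n_j\rangle\big)\Big]_+^2}{w^{\mathsf T}\Gamma^{(0)}w}. \tag{4.6}
$$

The best bound in Eq. (4.5) is the smallest generalized eigenvalue of the pair $(\Gamma,\Gamma^{(0)})$. Each term on the left of Eq. (4.6) is below 1, so the right side also bounds the number of squeezed principal quadratures from below. Mode mismatch, finite gain and loss cannot make either bound overstate the squeezing.

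### D. Comparison with the overlap-based estimate

The high-gain estimate of Refs. [2,6] for the squeezed variance of source mode $l$ is

$$
\sum_n|\mathfrak g_{ln}|^2\,\Lambda_n^{(\mathrm{SU,df})}/\Lambda_n^{(2)}, \tag{4.7}
$$

where the eigenvalues belong to the interferometer at the dark fringe and to the amplifier. Its error need not vanish at infinite gain.

To see this, take a lossless two-mode source with squeezed variances $v$ and $1$, and $\mathfrak g=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. Then $V_\pi$ has diagonal entries $(1+v)/2$ and determinant $v$. The amplified quadratures have covariance $e^{r_m+r_n}(V_\pi)_{mn}$.

Let $r_2\to\infty$ and $r_1-r_2\to\infty$. The eigenvectors of this matrix tend to the coordinate axes, so $\mathfrak h$ becomes diagonal. Its trace and determinant show that the two ratios in Eq. (4.7) tend to $(1+v)/2$ and $2v/(1+v)$. For both source modes, the estimate therefore tends to

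$$
\frac{1+v}{4}+\frac{v}{1+v}.
$$

For true levels of $-10$ dB and $0$ dB, it reports $-4.4$ dB in each mode. With complete detection, Eq. (3.3) returns the true levels at every gain. The example has a deliberately strong mismatch and does not estimate the error in any published experiment.

## V. CONCLUSION

We have shown that a multimode amplifier and a complete set of pixels can be calibrated from their own vacuum noise. Three averaged images then give the input covariance matrix exactly, apart from the binary ambiguity identified in Result 2. Compared with Ref. [6], this removes the need for calculated overlaps, absolute photon numbers and a lossless interferometer. Compared with Refs. [2–5,7], it also removes the high-gain approximation. Result 4 shows that $\operatorname{Im}N$ does not share the loss tolerance of the method.

The price is at least $d^2$ pixels behind mode-mixing optics and a measurement of third-order correlations. Results 1 and 2 concern exact expectation values and a lossless amplifier with finitely many detected modes. We have not bounded the number of frames needed for the calibration, nor the error caused by truncating weakly amplified modes. When completeness or the truncation is in doubt, Result 5 still applies.

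## APPENDIX A: CUMULANTS AND MULTIPLICATION RULES

For vacuum input, Eq. (1.3) gives the contractions

$$
\langle\hat z_m^\dagger\hat z_n\rangle=\delta_{mn},\qquad \langle\hat z_m\hat z_n\rangle=e^{i\phi}K_m\delta_{mn}. \tag{A.1}
$$

The output is Gaussian, so a normally ordered cumulant is the sum over connected pairings. Two intensities have two such pairings. They give $\sum E_{mn}F_{nm}$ and $\sum K_mK_nE_{mn}F_{mn}$, whose sum is Eq. (2.2).

Three intensities have eight connected pairings. Each is a triangle, with a choice at every vertex of which edge carries the creation operator. One pairing has only normal contractions and gives $E_{lm}F_{mn}H_{nl}$. Reversing one vertex conjugates its matrix and makes both adjacent contractions anomalous, with canceling pump phases. This gives the other three terms of Eq. (2.3). Reversing all vertices conjugates a term, so the remaining four pairings complete twice the real part.

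To evaluate Eq. (2.3), assign the sign $s=+1$ to real basis elements and $s=-1$ to imaginary ones. Then

$$
(E,F,H)=\operatorname{Re}\sum_{lmn}\big(1+s_EK_lK_m+s_FK_mK_n+s_HK_nK_l\big)E_{lm}F_{mn}H_{nl}. \tag{A.2}
$$

For the products in Eqs. (2.6), the only nonzero values are

$$
\begin{aligned}
(P_m,P_m,P_m)&=1+3K_m^2,\\
(P_m,X_{mn},X_{mn})&=1+K_m^2+2K_mK_n,\\
(P_m,Y_{mn},Y_{mn})&=1+K_m^2-2K_mK_n,\\
(X_{lm},X_{mn},X_{ln})&=1+K_lK_m+K_n(K_l+K_m),\\
(X_{lm},Y_{mn},Y_{ln})&=1+K_lK_m-K_n(K_l+K_m).
\end{aligned} \tag{A.3}
$$

Dividing each value by $(H,H)$ from Eq. (2.4), where $H$ is its third argument, gives Eqs. (2.6). The last line uses $\coth(r_l+r_m)=(1+K_lK_m)/(K_l+K_m)$.

## APPENDIX B: REQUIREMENTS ON THE DETECTOR

### 1. Completeness is generic

Suppose that pixel $j$ detects the field $\sum_nL_{jn}\hat B_n$, so that $(D_j)_{mn}=L_{jm}^*L_{jn}$. The determinant formed from the coordinates of $d^2$ such matrices is a polynomial in $\operatorname{Re}L$ and $\operatorname{Im}L$. It is nonzero when the rows of $L$ are proportional to $e_n$, $e_m+e_n$ and $e_m+ie_n$ with $m<n$. Its zero set therefore has measure zero. Attenuating individual pixels and passing from $D_j$ to $E_j$ both preserve linear independence.

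### 2. Analog cameras

Let each pixel have an unknown linear gain and zero-mean electronic noise, independent of the light and of the other pixels. The gains can be absorbed into the $E_j$. Joint cumulants of *distinct* pixels then equal the normally ordered ones, with no contribution from shot noise or electronic noise.

These cumulants suffice if the pixels can be split into three disjoint complete groups. Let the rows of $\mathcal E_a$ be the coordinates of the pixel matrices in group $a$, and let $\Theta$ be the matrix of the form (2.2). The measured cross-covariances are $C_{ab}=\mathcal E_a\Theta\mathcal E_b^{\mathsf T}$ for $a\ne b$. Each $\mathcal E_a$ has full column rank and $\Theta$ is invertible, so

$$
\mathcal E_1=C_{13}C_{23}^+\,\mathcal E_2, \tag{B.1}
$$

and likewise for every permutation of the groups. Every pixel matrix is thus a known linear combination of those in any other group. By multilinearity, all $\kappa_{ij}$ and $\kappa_{ijk}$ follow from cumulants across distinct groups.

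## APPENDIX C: PROOF OF THE COPY BOUND

Amplification at phase $\phi$ equals amplification at phase zero, preceded and followed by common rotations of all modes. The final rotation can be absorbed into the measurement. The first leaves $N$ unchanged and multiplies $M$ by $e^{-i\phi}$, so it preserves the hypotheses of Result 4. With $V$ denoting the rotated input covariance, the state after the loss has covariance

$$
\Sigma=\eta SVS+(1-\eta)\mathbb 1,\qquad S=\operatorname{diag}(e^{r_n})\oplus\operatorname{diag}(e^{-r_n}).
$$

We reduce the problem to a classical one, in the spirit of the simulation method of Ref. [21]. Put $\epsilon=(1-\eta)/2$. The matrix $\Sigma_*=\epsilon^{-1}\mathbb 1\oplus\epsilon\mathbb 1$ is the covariance of a pure squeezed vacuum. The hypothesis on the gain gives $\eta ve^{2r_n}/2\ge1/\epsilon$, and hence

$$
\Delta\equiv\Sigma-\Sigma_*\ \ge\ \Delta_0\equiv\operatorname{diag}\big(\tfrac12\eta ve^{2r_n}\big)\oplus\epsilon\mathbb 1>0. \tag{C.1}
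$$

The output can therefore be prepared by displacing this fixed squeezed vacuum by a classical Gaussian vector with covariance $\Delta$. The same holds for the second input, with $\Delta'\ge\Delta_0$. An observer who is given the classical vectors can simulate any quantum protocol, so it suffices to bound that observer.

By Eq. (1.2), the difference $\delta=\Delta'-\Delta$ has only off-diagonal blocks, with entries

$$
\delta_{x_mp_n}=-2\eta\, e^{r_m-r_n}\operatorname{Im}(N'-N)_{mn}.
$$

The two relative entropies between the classical distributions add up to $\frac12\operatorname{Tr}(\Delta^{-1}\delta\,\Delta'^{-1}\delta)$. This trace is monotone in each of the two positive inverses. Either relative entropy $\mathcal D$ therefore satisfies, for every $\phi$,

$$
\mathcal D\le\tfrac12\operatorname{Tr}\big[(\Delta_0^{-1}\delta)^2\big]=\frac{8\eta}{v\epsilon}\sum_{mn}e^{-2r_n}|N'_{mn}-N_{mn}|^2\le\frac{16\,\eta\,e^{-2r}}{(1-\eta)v}\|N-N'\|_F^2. \tag{C.2}
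$$

By the chain rule, $n_{\rm c}$ rounds with adaptively chosen phases have total relative entropy at most $n_{\rm c}$ times the right side. Success probability $2/3$ for both inputs requires a total variation distance of at least $1/3$. By Pinsker's inequality, the total relative entropy must then be at least $2/9$. This gives Eq. (4.3).
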